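\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Om{\Omega}
\def\pa{\partial}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Jordan algebras and finite Fourier transforms]
{Jordan Algebras\\ and Finite Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

This paper is about Slepian's problem in several variables. Cut a
function off to a region $\Om$, and cut its Fourier transform off to
a region $\Om'$. For which regions does the resulting integral
operator commute with an elliptic operator of the second order?

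We show that every automorphism of a Euclidean Jordan algebra gives
such a pair of convex regions, with an explicit operator. The regions
obtained are in general neither polyhedral nor centrally symmetric,
and their boundaries can be irreducible of any degree. Among them are
the set of complex correlation matrices and the set of positive
operator valued measures on a finite set. We also prove the converse
for finite intersections of symmetric cones: in this class there are
no other pairs.

\medskip
{\it The interval.}
Let $\Om=(-1,1)$ and $\Om'=(-c,c)$. Slepian and Pollak [SP] found
that the integral operator commutes with
$-\pa(1-x^2)\pa+c^2x^2$. Up to an additive constant, the Weyl symbol
of this operator is
$$
f(x,\xi)=-(1-x^2)(c^2-\xi^2).
$$
It does not depend on $\xi$ when $x$ is an endpoint of $\Om$, so the
operator commutes with the first cutoff. It is unchanged by
$(x,\xi)\mapsto(\xi/c,cx)$, so the operator commutes with the second
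cutoff too. Our construction has the same two steps.

\medskip
{\it Earlier work.}
Slepian extended the result to balls in [S1], and products of
examples are again examples. Later he described the commutation as a
lucky accident [S2]. Gr\"unbaum, Longhi and Perlstadt [GLP] found
analogues on spheres and some other symmetric spaces. For Euclidean
space, the most general published result that I know is due to Faou
and Le H\'enaff [FL], who treat two regions each bounded by a
quadric. The papers [SW] and [AR], referring to [BD] and [GLP], record
that no commuting operator is available for non-symmetric regions.

Several ideas below are borrowed. Looking for an operator that
commutes with each cutoff separately is standard in one variable; see
[GVZ]. The divisibility relations (\ref{cof}) are the boundary
equations of Bakry, Orevkov and Zani [BOZ], imposed here on both
sides of the Fourier transform. The billiard that appears is the
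Minkowski billiard of [GT]. For scalar entries, the cyclic quartic
(\ref{povm}) is a Hamiltonian of the periodic dressing chain [VS,NY].

\medskip
{\it Main results.}
A {\it body} is a nonempty bounded open convex set. Two bodies that
admit a commuting operator form a {\it Slepian pair}; the exact
definition is in Section 1.

a) Two bodies form a Slepian pair if and only if their billiard has
an elliptic integral of degree at most two in $x$ and at most two in
$\xi$ (Theorem \ref{CRIT}). Nothing is assumed about the boundaries.

b) Let $J$ be a Euclidean Jordan algebra with open cone $C$, let
$\tau$ be an automorphism of $J$, and let $a,b\in C$ be fixed by
$\tau$. In the space $(1-\tau)J$, the bodies
$$
\{x:\ a+x\in C\},\qquad \{\xi:\ b+(1-\tau)\xi\in C\}
$$
form a Slepian pair (Theorem \ref{MAIN}).

c) In a Slepian pair with algebraic boundaries, the equation of
either boundary has degree exactly two in the direction of a normal
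to the other (Theorem \ref{TWO}). It follows that the real
correlation matrices of size at least three belong to no such pair,
although the complex ones do.

d) If both bodies are finite intersections of cylinders over
irreducible symmetric cones, then they form a Slepian pair only in
the cases listed in b) (Theorem \ref{CONIC}).

The criterion a) covers all convex bodies. I do not obtain an
explicit list of all its solutions. The list is complete in the class
d); outside this class, c) is proved only as a necessary condition.

\medskip
{\it Plan of the paper.}
Sections 1--4 prove a)--d) in this order. The construction in Section
2 uses only the easy half of Section 1. The classification in Section
4 rests on Section 3.

\section{Billiard integrals}

Let $V$ be a Euclidean space of dimension $d$ with the form
$(\ ,\ )$, and let $\Om,\Om'\subset V$ be bodies. A {\it normal} to
$\Om$ at $x\in\pa\Om$ is a vector $\nu$ such that $(\nu,x'-x)\ge0$
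for all $x'\in\Om$. Let $\Pi$ be the convolution with
$$
k(z)=(2\pi)^{-d}\int_{\Om'}e^{i(z,\xi)}\,d\xi ,
$$
and let $Su$ be the restriction of $\Pi(\one_\Om u)$ to $\Om$. If $w$
is a compactly supported distribution, then $\hat w$ and $\Pi w$ are
entire. Hence
\begin{equation}\label{inj}
\Pi w=0 \hbox{ on }\Om\quad\Longrightarrow\quad w=0.
\end{equation}
In particular, the compact self-adjoint operator $S$ on $L^2(\Om)$ is
injective.

We call $(\Om,\Om')$ a {\it Slepian pair} if there is an operator
$L=\sum_{|\alpha|\le2}a_\alpha\pa^\alpha$ with complex coefficients
in $C^\infty(\bar\Om)$ such that its principal symbol is real and
positive definite in $\Om$ and $LS=SL$ on $C^\infty(\bar\Om)$. This
property is preserved by translations of either body and by the maps
$(\Om,\Om')\mapsto(h\Om,(h^*)^{-1}\Om')$ for $h\in GL(V)$. Pairs
related in this way are called {\it equivalent}.

A polynomial $f(x,\xi)$ is an {\it integral} of the pair if, for all
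$t\in\R$,
\begin{align}
f(x,\xi+t\nu)&=f(x,\xi)\quad
\hbox{for $\nu$ normal to $\Om$ at $x$ and all $\xi$},\label{b1}\\
f(x+t\mu,\xi)&=f(x,\xi)\quad
\hbox{for $\mu$ normal to $\Om'$ at $\xi$ and all $x$}.\label{b2}
\end{align}
It is {\it biquadratic} if it has degree at most two in $x$ and at
most two in $\xi$. A polynomial of degree at most two in $\xi$ will
be written as
$$
f=(g(x)\xi,\xi)+(w(x),\xi)+v(x),\qquad g^T=g.
$$
It is {\it elliptic} if $g$ is real and positive definite in $\Om$.
Its Weyl quantization is
$$
f^W=-\dv g\nabla-i(w,\nabla)-\tfrac i2\dv w+v
-\tfrac14\sum_{p,q}\pa_p\pa_q g_{pq}.
$$
The Fourier transform carries $f^W$ to the Weyl quantization
$\hat f^W$ of the same polynomial, in which $x$ acts as $i\pa_\xi$.

\begin{lemma}\label{GREEN}
Let $f$ have degree at most two in $\xi$. Then
$f^W(\one_\Om u)=\one_\Om f^Wu$ for all smooth $u$ if and only if
(\ref{b1}) holds.
\end{lemma}

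{\it Proof.} Condition (\ref{b1}) means that $g\nu=0$ and
$(w,\nu)=0$. By Green's formula, the commutation means that
$$
\int_{\pa\Om}\bigl(\phi\,(g\nu,\nabla u)-u\,(g\nu,\nabla\phi)
+i(w,\nu)u\phi\bigr)=0
$$
for all smooth $u,\phi$, where $\nu$ is the unit normal. So
(\ref{b1}) is sufficient. Conversely, $u=\phi$ gives $(w,\nu)=0$
almost everywhere, and then $u=x_p\phi$ gives $g\nu=0$ almost
everywhere. Every normal is a nonnegative combination of limits of
these unit normals ([R], Theorems 25.5 and 25.6). \qed

\begin{theorem}\label{CRIT}
i) Let $f$ be a real elliptic biquadratic integral. Then $f^W$
commutes with $S$, and $L^2(\Om)$ has an orthonormal basis of their
joint eigenfunctions.

ii) Conversely, if $(\Om,\Om')$ is a Slepian pair with the operator
$L$, then $L=f^W$ for a biquadratic integral $f$. The polynomial
$\re f$ is a real elliptic biquadratic integral.
\end{theorem}

{\it Proof.} i) By the lemma, $f^W$ commutes with $\one_\Om$ and
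$\hat f^W$ commutes with $\one_{\Om'}$. So $f^W$ commutes with $\Pi$
on compactly supported distributions, and hence with $S$. The
eigenspaces of $S$ are finite-dimensional and consist of entire
functions. They are preserved by $f^W$, which is symmetric on
$C^\infty(\bar\Om)$ by Green's formula.

ii) We first show that the coefficients of $L$ are polynomials. Write
the formal transpose of $L$ as $\sum b_\alpha(-\pa)^\alpha$. Applying
$LS=SL$ to test functions, we get
\begin{equation}\label{ker}
\sum a_\alpha(y+z)\,\pa^\alpha k(z)=
\sum b_\alpha(y)\,\pa^\alpha k(z),\qquad y,\ y+z\in\Om .
\end{equation}
The $z$-derivatives of (\ref{ker}) at $z=0$ form a linear system of
differential equations with constant coefficients for the vector
$(a_\alpha,b_\alpha)$. Let $M$ be the finitely generated
$\C[\pa]$-module defined by this system. If $\zeta$ is in the support
of $M$, then the system has a nonzero solution proportional to
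$e^{(\zeta,y)}$. This means that
$$
e^{(\zeta,z)}A(\pa)k(z)=B(\pa)k(z)
$$
for polynomials $A,B$, both of which must be nonzero.

The functions $A(\pa)k$ and $B(\pa)k$ are nonzero, of exponential
type, and bounded on $V$. If $\re\zeta\ne0$, the first decays
exponentially on every ray in the direction $\re\zeta$. This is
impossible, since $\int\log|F(t)|(1+t^2)^{-1}dt$ converges for a
nonzero function $F$ of exponential type bounded on $\R$. So $\zeta$
is imaginary. Comparing the supports of the Fourier transforms, we
find $\bar\Om'-i\zeta=\bar\Om'$, and so $\zeta=0$. By the
Nullstellensatz, $M$ is killed by all derivatives of sufficiently
high order. Therefore $a_\alpha$ and $b_\alpha$ are polynomials.

Now (\ref{ker}) holds for all $y,z$, so $L\Pi=\Pi L$ on compactly
supported distributions. Write $L=f^W$. Then $\hat f^W$ commutes with
$\one_{\Om'}$ on polynomials, and by density on all smooth functions.
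Also $\Pi[L,\one_\Om]u=(LS-SL)u=0$ on $\Om$. By (\ref{inj}) and the
lemma, $f$ satisfies (\ref{b1}). The lemma will give (\ref{b2}) once
we know that $f$ has degree at most two in $x$.

Suppose that this degree is at least three. Consider the space of
symbols $h$ for which $\hat h^W$ commutes with $\one_{\Om'}$. It is
stable under $\pa/\pa x_p$, under $x\mapsto-x$, and under complex
conjugation. These operations correspond to the commutator with
$\xi_p$, the transpose and the adjoint. Applying them to $f$, we get
a real symbol $h_3+h_1$ in this space such that $h_j$ is homogeneous
of degree $j$ in $x$, both have degree at most two in $\xi$, and
$h_3\ne0$.

Let $E_m\subset L^2(\Om')$ be the space of polynomials of degree at
most $m$, and let $D_j$ be the compression of $\hat h_j^W$ to $E_m$.
The operator $D_3+D_1$ is self-adjoint, so
$$
D_3-D_3^*=D_1^*-D_1.
$$
Markov's inequality for a convex body [D] states that
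$\|\nabla u\|\le Km^2\|u\|$ in $L^2(\Om')$ for $u\in E_m$. Hence the
right-hand side has norm $O(m^2)$. The operator $\hat h_3^W$ lowers
the degree. So $D_3$ is the strictly triangular part of $D_3-D_3^*$
with respect to the blocks $E_j\ominus E_{j-1}$. Triangular
truncation of a matrix with $m+1$ rows of blocks has norm $O(\log m)$
(see [KP]; one averages against a Dirichlet kernel). Thus
$\|D_3\|=O(m^2\log m)$.

Choose $z$ such that $h_3(z,\cdot)\ne0$ and $|(z,\xi)|\le1/2$ on
$\Om'$. Put $\theta=\arccos(z,\xi)$ and $u=\cos m\theta\in E_m$. Then
$\|u\|$ is bounded, while
$$
|D_3u|=m^3\,|h_3(z,\xi)|\,(\sin\theta)^{-3}\,|\sin m\theta|+O(m^2)
$$
has norm at least a positive multiple of $m^3$ for large $m$. This
contradiction proves (\ref{b2}). Finally, (\ref{b1}) and (\ref{b2})
pass to $\re f$, which has the same matrix $g$. \qed

\section{The Jordan construction}

We use the standard facts about Euclidean Jordan algebras from [FK].
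Let $J$ be such an algebra, not necessarily simple, with unit $e$,
trace form $(x,y)=\tr(xy)$, and open cone $C$. The cone $C$ is
self-dual. The map $U_z:x\mapsto2z(zx)-z^2x$ is self-adjoint and
preserves $\bar C$. For invertible $z$ it is an automorphism of $C$
and preserves the rank. Put
$$
T(x,y,z,w)=(xy,zw)+(yz,wx)-(xz,yw).
$$
For Hermitian matrices this is $\re\tr(xyzw)$, with the ordinary
product. The form $T$ is invariant under the automorphisms of $J$ and
under the dihedral group permuting its four arguments.

\begin{lemma}\label{TT}
i) Let $X,c\in\bar C$ and $(X,c)=0$. Then $T$ vanishes whenever $X$
and $c$ occupy cyclically adjacent places.

ii) If $X,Z\in C$ and $z\ne0$, then $T(X,z,Z,z)>0$.
\end{lemma}

{\it Proof.} i) The elements $X$ and $c$ are combinations of disjoint
parts of one Jordan frame. So $Xc=0$, and the multiplications by $X$
and $c$ commute. Hence $T(X,c,z,w)=(X(cz)-c(Xz),w)=0$.

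ii) We have $T(X,z,Z,z)=(U_zX,Z)$. The element $U_zX$ lies in
$\bar C$, and it is nonzero because $(U_zX,e)=(X,z^2)>0$. \qed

\medskip
{\bf Main Theorem.}
Let $\tau\ne1$ be an automorphism of $J$. Let $A$ be its fixed
subalgebra and $V=A^\perp=(1-\tau)J$. Choose $a,b\in A\cap C$ and put
\begin{equation}\label{pair}
\Om=\{x\in V:\ a+x\in C\},\quad
\Om'=\{\xi\in V:\ b+(1-\tau)\xi\in C\}.
\end{equation}
These sets are bounded, because the elements of $V$ have trace zero
and $1-\tau$ is invertible on $V$.

Let $G$ be the closure of the group generated by $\tau$, with the
Haar measure $d\gamma$ of mass one. The projection of $J$ onto $A$ is
$\int\gamma\,d\gamma$. For $x,\xi\in V$, define $y,\eta\in V$ by
$$
x=(1-\tau^{-1})y,\qquad \eta=(1-\tau)\xi .
$$

\begin{theorem}\label{MAIN}
The bodies (\ref{pair}) form a Slepian pair. A real elliptic
biquadratic integral is
\begin{align}
f={}&T(a,\xi,a,\xi)+T(b,y,b,y)+T(a,b,y+\tau^{-1}y,\xi)\notag\\
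&+T(a,\xi,x,\xi)+T(b,y,\eta,y)
-\int_G T(x,\xi,\gamma x,\gamma\xi)\,d\gamma .\label{f}
\end{align}
\end{theorem}

{\it Proof.} Put $X=a+x$ and
$$
N=\frac12\int_G
T(X,\ \xi-\gamma\xi,\ \gamma X,\ \xi-\gamma\xi)\,d\gamma .
$$
Expand this by multilinearity. If $\gamma$ acts on exactly one of the
arguments that lie in $V$, the term has mean zero. By the invariance
of $T$, the same is true if it acts on all of them but one. What
remains is
$$
N=T(a,\xi,a,\xi)+T(a,\xi,x,\xi)
-\int_G T(x,\xi,\gamma x,\gamma\xi)\,d\gamma .
$$
Since $T$ is symmetric in its first and third arguments, for any
$z\in J$ we have
\begin{align}
T(x,b,y+\tau^{-1}y,z)
&=T(y,b,y,z)-T(\tau^{-1}y,b,\tau^{-1}y,z)\notag\\
&=T(b,y,(1-\tau)z,y).\label{cub}
\end{align}
Taking $z=\xi$, we obtain
\begin{equation}\label{ff}
f=N+T(X,b,y+\tau^{-1}y,\xi)+T(b,y,b,y).
\end{equation}
The part of $f$ of degree two in $\xi$ is $N$. By Lemma \ref{TT} ii),
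it is positive for $X\in C$ and $0\ne\xi\in V$. So $f$ is elliptic.

The right-hand side of (\ref{ff}) makes sense for all $\xi\in J$. It
does not change if we add an element $z\in A$ to $\xi$. For $N$ this
is clear. For the second term it follows from (\ref{cub}) and from
$T(a,b,V,z)=0$, which is seen by averaging over $G$.

A normal to $\Om$ at $x$ is the projection onto $V$ of some
$c\in\bar C$ with $(X,c)=0$. By the last paragraph, we may add $tc$
itself to $\xi$ in place of its projection. This adds
$t(c-\gamma c)$ to $\xi-\gamma\xi$. In every new term of (\ref{ff}),
either $c$ is adjacent to $X$ or $\gamma c$ is adjacent to
$\gamma X$. These terms vanish by Lemma \ref{TT} i), and (\ref{b1})
follows.

To get (\ref{b2}), consider the involution
\begin{equation}\label{inv}
x\leftrightarrow\eta,\qquad \xi\leftrightarrow y,\qquad
a\leftrightarrow b,\qquad \tau\leftrightarrow\tau^{-1}.
\end{equation}
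It respects the relations defining $y,\eta$, and it preserves the
pairing, since $(x,\xi)=(y,\eta)$. It exchanges the conditions
$a+x\in C$ and $b+\eta\in C$. Thus it exchanges (\ref{b1}) and
(\ref{b2}), and it suffices to show that it preserves (\ref{f}).

The first two terms of (\ref{f}) are exchanged, and so are the two
cubic terms. The third term is preserved, because
$T(b,a,\xi+\tau\xi,y)=T(a,b,y+\tau^{-1}y,\xi)$. For the last term,
put
$$
B(u_1\otimes u_2,\ u_3\otimes u_4)=
\int_GT(u_1,u_2,\gamma u_3,\gamma u_4)\,d\gamma .
$$
This bilinear form on $V\otimes V$ is invariant under
$\tau\otimes\tau$ in each argument separately. The difference
$$
x\otimes\xi-y\otimes\eta=y\otimes\tau\xi-\tau^{-1}y\otimes\xi
$$
lies in the image of $\tau\otimes\tau-1$. Therefore
$B(x\otimes\xi,x\otimes\xi)=B(y\otimes\eta,y\otimes\eta)$. By
dihedral symmetry, the latter equals
$\int T(\eta,y,\gamma\eta,\gamma y)\,d\gamma$. \qed

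\medskip
{\it Examples.}
a) Let $J=\R\oplus\R^d$ be the algebra of the Lorentz cone, and let
$\tau=-1$ on $\R^d$. Then (\ref{pair}) is Slepian's pair of balls.

b) Let $J$ consist of the complex Hermitian matrices of size $n$. Let
$\tau$ multiply the entry $(k,l)$ by $e^{i\theta_{kl}}$, where
$\theta_{kl}=\theta_k-\theta_l$ and the $\theta_k$ are distinct
modulo $2\pi$. Take $a=I$ and $b=cI$ with $c>0$. Then $\Om$ is the
set of positive definite matrices $X=I+x$ with unit diagonal, the
{\it complex correlation matrices}. With ordinary matrix products,
(\ref{ff}) becomes
$$
f=\tr(\xi X\xi)-\re\sum_k\bigl((X\xi)_{kk}\bigr)^2
+c\re\tr(Xx^\sharp\xi)
+\frac{c^2}4\sum_{k\ne l}\frac{|x_{kl}|^2}{\sin^2(\theta_{kl}/2)},
$$
where $x^\sharp_{kl}=-i\cot(\theta_{kl}/2)\,x_{kl}$ and
$x^\sharp_{kk}=0$. For $n\ge3$ this body has no center of symmetry.
Indeed, a center would be fixed by $\tau$ and so would be $x=0$. But
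the matrix $x$ with all off-diagonal entries $1$ is in $\bar\Om$, and
$-x$ is not. The boundary is irreducible of degree $n$, by the
argument in Corollary \ref{REAL} below.

c) Let $J=J_0^{\,n+1}$, and let $\tau$ permute the factors
cyclically. Write $u<v$ if $v-u$ is in the cone of $J_0$. For any
$\beta>0$ in $J_0$, we get a pair equivalent to
$$
\{X_1,\dots,X_n>0,\ \ X_1+\dots+X_n<e\},\qquad
\{0<\xi_1<\dots<\xi_n<\beta\}.
$$
For $J_0=\R$ these are simplices. For a matrix algebra, the first
body is the interior of the set of positive operator valued measures
with $n+1$ outcomes. With $X_0=e-\sum_{i\ge1} X_i$ and $\xi_0=0$, an
elliptic integral is
\begin{equation}\label{povm}
-\sum_{0\le i<j\le n}
T(X_i,\ \xi_j-\xi_i,\ X_j,\ \beta-\xi_j+\xi_i).
\end{equation}
Here (\ref{b1}) is immediate from Lemma \ref{TT}. To see (\ref{b2}),
put $H_k=\xi_{k+1}-\xi_k$, where $\xi_{n+1}=\beta$. The sum runs over
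all alternating quadruples in the cyclic list
$X_0,H_0,\dots,X_n,H_n$. Group it by the two $H$'s and apply the
lemma again.

\section{Degrees along the normals}

Let $(\Om,\Om')$ be a Slepian pair, and let $f$ be a real elliptic
biquadratic integral. The nonzero polynomial $\det g$ vanishes on
$\pa\Om$. So $\pa\Om$ is {\it algebraic}, in the sense that it lies
in an algebraic hypersurface. In this section we assume that
$\pa\Om'$ is algebraic too. This holds, for instance, if $\hat f^W$
is elliptic at one point.

Let $P_i$ be the distinct irreducible real polynomials that vanish on
nonempty open subsets of $\pa\Om$. Their product $P$ vanishes on
$\pa\Om$. The sets
$$
\pa_i\Om=\{x\in\pa\Om:\ P_i(x)=0,\ \nabla P(x)\ne0\}
$$
are smooth hypersurfaces, and their union has full measure in
$\pa\Om$. A polynomial vanishing on a subset of positive measure in
$\pa_i\Om$ is divisible by $P_i$. Define $Q=\prod Q_j$ and
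$\pa_j\Om'$ in the same way. For a vector $\nu$, let $\deg_\nu Q$ be
the degree in $t$ of the polynomial $Q(\xi+t\nu)$ in $(\xi,t)$. A
line through $\Om'$ meets the boundary twice, so
\begin{equation}\label{low}
\deg_\nu Q\ge2\quad\hbox{for all }0\ne\nu\in V.
\end{equation}

\begin{theorem}\label{TWO}
i) If $x\in V$, $P_i(x)=0$ and $\nu=\nabla P_i(x)\ne0$, then
$\deg_\nu Q=2$.

ii) If $\xi\in V$, $Q_j(\xi)=0$ and $\mu=\nabla Q_j(\xi)\ne0$, then
$\deg_\mu P=2$.
\end{theorem}

{\it Proof.} Let $m_{ij}$ be the degree in $t$ of
$Q_j(\xi+t\nabla P_i(x))$ modulo $P_i(x)$. Then
$\deg_\nu Q_j\le m_{ij}$ for $\nu$ as in i), with equality for almost
all $x\in\pa_i\Om$. Define $m'_{ji}$ by exchanging the two bodies. By
(\ref{low}) and its analogue for $P$,
\begin{equation}\label{rows}
\sum_jm_{ij}\ge2,\qquad \sum_im'_{ji}\ge2.
\end{equation}
We must prove that these are equalities.

By (\ref{b1}) and (\ref{b2}), there are polynomials $\ell_i,\ell'_j$
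such that
\begin{equation}\label{cof}
(\pa_\xi f,\nabla P_i)=\ell_iP_i,\qquad
(\pa_xf,\nabla Q_j)=\ell'_jQ_j .
\end{equation}
They have degree at most one in $x$ and at most one in $\xi$. For any
such polynomial $\ell$, the fields $\pa_\xi\ell$ on $\Om$ and
$\pa_x\ell$ on $\Om'$ have the same constant divergence. Thus, for
the unit normals $\nu,\mu$,
\begin{equation}\label{flux}
\frac1{|\Om|}\int_{\pa\Om}(\pa_\xi\ell,\nu)
=-\sum_p\frac{\pa^2\ell}{\pa x_p\,\pa\xi_p}
=\frac1{|\Om'|}\int_{\pa\Om'}(\pa_x\ell,\mu).
\end{equation}

We compute the integrands. Fix $x\in\pa_i\Om$ with the unit normal
$\nu$. For nearby $x'\in\pa_i\Om$ we have $g(x')\nu(x')=0$, so
$(g(x')\nu,\nu)$ vanishes to the second order at $x$ along the
boundary. Its gradient at $x$ is therefore $\kappa\nu$ for some
$\kappa=\kappa(x)$. We claim that almost everywhere on $\pa_i\Om$,
\begin{equation}\label{claim}
(\pa_\xi\ell_k,\nu)=2\kappa\,\delta_{ik},\qquad
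(\pa_\xi\ell'_j,\nu)=m_{ij}\kappa .
\end{equation}

Differentiating (\ref{cof}) in $\xi$ gives
\begin{equation}\label{grad}
2g\nabla P_k=P_k\,\pa_\xi\ell_k .
\end{equation}
Pair this with the fixed vector $\nu$. For $k\ne i$, evaluate at $x$.
For $k=i$, first differentiate in the direction $\nu$ and then
evaluate at $x$. Since $g(x)\nu=0$ and $\nabla P_i(x)$ is a nonzero
multiple of $\nu$, this gives the first formula in (\ref{claim}).

For the second formula, write
$$
\pa_xf(x,\xi+t\nu)=t^2\kappa\nu+tw_1+w_0,
$$
where $w_0,w_1$ do not depend on $t$. Let $W$ be the differential of
$x'\mapsto\nu(x')$ at $x$. It is a symmetric operator on the tangent
space $\nu^\perp$. The vector $z=\pa_\xi f(x,\xi+t\nu)$ is tangent
and independent of $t$, by (\ref{b1}). Differentiate
$f(x',\xi+t\nu(x'))=f(x',\xi)$ along a tangent vector $u$. The
coefficient of $t$ gives $(w_1,u)+(z,Wu)=0$. Hence
$w_1\in-Wz+\R\nu$.

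Put $m=m_{ij}$. The polynomial $Q_j(\xi+t\nu(x'))$ has degree at most
$m$ in $t$ for all $\xi$ and all nearby $x'$. Differentiate it in
$\xi$, in $t$, and in $x'$ along $z$. We see that
$$
\nabla Q_j,\qquad t(\nu,\nabla Q_j),\qquad t(Wz,\nabla Q_j),
$$
evaluated at $\xi+t\nu$, all have degree at most $m$. Now substitute
$\xi+t\nu$ in the second relation (\ref{cof}). If
$Q_j(\xi+t\nu)=D(\xi)t^m+\cdots$, then the coefficients of $t^{m+1}$
give $\kappa mD=(\pa_\xi\ell'_j,\nu)D$. For almost all $x$ the
polynomial $D$ is nonzero, and (\ref{claim}) follows.

Ellipticity was not used in this computation. So the same formulas
hold on $\pa_j\Om'$, with a function $\kappa'$ and the roles of the
bodies exchanged. Put
$$
k_i=\frac1{|\Om|}\int_{\pa_i\Om}\kappa,\qquad
k'_j=\frac1{|\Om'|}\int_{\pa_j\Om'}\kappa' .
$$
Applying (\ref{flux}) to $\ell_i$ and $\ell'_j$, we get
\begin{equation}\label{cartan}
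2k_i=\sum_jm'_{ji}k'_j,\qquad 2k'_j=\sum_im_{ij}k_i .
\end{equation}

These numbers are positive. Indeed, $Z=\pa_\xi\ell_i$ has divergence
$-2k_i$. The field $P_i^2Z$ has no flux through $\pa\Om$, by
(\ref{claim}). Using (\ref{grad}) and ellipticity, we find
$$
k_i\int_\Om P_i^2=2\int_\Om(g\nabla P_i,\nabla P_i)>0 .
$$
The normals to $\Om$ span $V$ and $Q_j$ is not constant. So for each
$j$ some $m_{ij}$ is positive, and $k'_j>0$ by (\ref{cartan}).

Finally, sum the relations (\ref{cartan}) and use (\ref{rows}):
$$
2\sum_jk'_j=\sum_ik_i\sum_jm_{ij}\ \ge\ 2\sum_ik_i
=\sum_jk'_j\sum_im'_{ji}\ \ge\ 2\sum_jk'_j .
$$
All the weights are positive, so equality holds throughout
(\ref{rows}). \qed

\medskip
The fixed algebra $A$ in Theorem \ref{MAIN} cannot be replaced by an
arbitrary unital subalgebra. The diagonal subalgebra of the real
symmetric matrices shows this.

\begin{corollary}\label{REAL}
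Let $\Om$ be the set of real positive definite matrices $I+x$ of size
$n\ge3$ with unit diagonal. Then $\Om$ forms a Slepian pair with no
body whose boundary is algebraic.
\end{corollary}

{\it Proof.} The polynomial $\det(I+x)$ is irreducible. Indeed, in
the entries of any one row it defines a generically nonsingular
quadric, and any two rows share a variable. So $P=\det(I+x)$.

Let $\nu_v$ be the off-diagonal part of $vv^T$. For $v$ near
$(1,\dots,1)$ there is a matrix $I+x$ with kernel $\R v$. To find it,
perturb the matrix with off-diagonal entries $-1/(n-1)$, using that
$x\mapsto xv$ is onto $\R^n$ when $n\ge3$. The gradient of $P$ there
is a nonzero multiple of $\nu_v$.

Suppose that a partner $\Om'$ exists. Let $m_j$ be the value of
$\deg_{\nu_v}Q_j$ for generic $v$. Then $\sum m_j=2$ by the theorem,
and $m_j\ge1$ since the $\nu_v$ span $V$. By (\ref{low}), none of
these degrees can drop for a special $v$ with $\nu_v\ne0$. Taking $v$
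with two nonzero entries, we see that each $Q_j$ depends on every
coordinate $\xi_{kl}$.

On the other hand, let $\mu=\nabla Q_j(\xi)$ with $\xi\in\pa_j\Om'$.
By the theorem, $\det(I+t\mu)$ has degree at most two, so
$\rk\mu\le2$. The principal minor $2\mu_{12}\mu_{13}\mu_{23}$
therefore vanishes. So $Q_j$ divides the product of three of its own
partial derivatives, and one of them is zero. This is a
contradiction. \qed

\section{Intersections of symmetric cones}

Call a body {\it conic} if it is the intersection of finitely many
sets $\{x:\ X_i(x)\in C_i\}$, where $X_i$ is an affine map of $V$
{\it onto} a simple Euclidean Jordan algebra $J_i$ with the cone
$C_i$. The choice $J_i=\R$ gives all polytopes. Algebras of rank two
give the bounded intersections of cylinders over round cones.

\begin{theorem}\label{CONIC}
Two conic bodies form a Slepian pair if and only if they are
equivalent to a pair (\ref{pair}) in which $\tau$ preserves no simple
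ideal of $J$. All such pairs (\ref{pair}) consist of conic bodies.
\end{theorem}

We need an elementary fact about linear maps of Jordan algebras. Call
an element {\it pure} if it is a positive multiple of a primitive
idempotent. Pure elements generate the extreme rays of $\bar C$. For
$u\in C$ we have
$$
\det(u+tz)=\det u\,\det(e+tU_{u^{-1/2}}z),
$$
and therefore
\begin{equation}\label{rank}
\deg_z\det=\rk z .
\end{equation}
In particular, $\det$ is affine in each pure direction, so a sum of
$r$ pure elements has rank at most $r$.

\begin{lemma}\label{PURE}
Let $\alpha:J\to J'$ be linear. Suppose that both $\alpha$ and
$\alpha^*$ send pure elements to pure elements. Then $\alpha$ is an
isomorphism of $C$ onto $C'$. If $\alpha e=e'$, it is an isomorphism
of Jordan algebras.
\end{lemma}

{\it Proof.} We have $(\alpha e,c')=\tr\alpha^*c'>0$ for all pure
$c'$, so $\alpha e\in C'$. Let $r,r'$ be the ranks of the algebras.
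Since $\alpha e$ is a sum of $r$ pure elements, $r'\le r$. By
symmetry, $r'=r$. Composing with an automorphism of $C'$, assume that
$\alpha e=e'$.

A Jordan frame is sent to elements $s_kd_k$ with the sum $e'$, where
$s_k>0$ and the $d_k$ are primitive idempotents. The element
$e'-s_kd_k$ has rank at most $r-1$, so $s_k=1$. Pairing
$\sum d_l=e'$ with $d_k$ gives $(d_k,d_l)=0$ for $l\ne k$. Thus
$\alpha$ sends Jordan frames to Jordan frames. By the spectral
theorem it is injective and preserves squares. The same argument
applies to $\alpha^*$, so $\alpha$ is bijective. \qed

\medskip
{\it Proof of the theorem.} If $\tau$ preserves no simple ideal
$J_i$, then $A\cap J_i=0$, so $V$ projects onto $J_i$. Hence the
bodies (\ref{pair}) are conic. They form a Slepian pair by Theorem
\ref{MAIN}.

Conversely, let a Slepian pair be given by affine maps
$X_i:V\to J_i$ and $Y_j:V\to J'_j$. The polynomials $\det X_i$ are
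irreducible. Discard those that vanish on no open subset of $\pa\Om$,
and discard repetitions. This does not change $\Om$, since the
intersection of the remaining sets is convex, contains $\Om$, and
misses $\pa\Om$. Do the same for $\Om'$. Then $P_i=\det X_i$ and
$Q_j=\det Y_j$ in the notation of Section 3.

Let $\varphi_i,\psi_j$ be the linear parts of $X_i,Y_j$. They combine
into maps
$$
\varphi:V\to J=\bigoplus J_i,\qquad \psi:V\to J'=\bigoplus J'_j .
$$
Since the bodies are bounded, these maps are injective and their
images meet the closed cones only at zero. By separation, there is
$u=(u_i)\in C$ with $\varphi^*u=0$. Put
$\alpha_{ji}=\psi_j\varphi_i^*:J_i\to J'_j$.

Let $c$ be a primitive idempotent of $J_i$. At a point where
$X_i=e-c$, the gradient of $P_i$ is $\varphi_i^*c\ne0$. Theorem
\ref{TWO} and (\ref{rank}) give
$$
\sum_j\rk\alpha_{ji}c=2 .
$$
Neither $\psi\varphi_i^*c$ nor its negative lies in $\bar C'$. So
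this element has exactly one positive and one negative eigenvalue.
The ranks above are lower semicontinuous in $c$ and have a constant
sum, and the primitive idempotents of $J_i$ form a connected set.
Hence the rank and the signature of each $\alpha_{ji}c$ do not depend
on $c$. For each $i$, there are two possibilities.

a) Only one $\alpha_{ji}$ is nonzero, and $\alpha_{ji}c$ is
indefinite.

b) Exactly two are nonzero, with indices $j_+(i)\ne j_-(i)$, and the
elements $\alpha_{j_+(i),i}\,c$ and $-\alpha_{j_-(i),i}\,c$ are pure.

The same alternative holds for each $j$ and the maps
$\alpha_{ji}^*$. By self-duality, $\pm\alpha_{ji}$ sends $\bar C_i$
into $\bar C'_j$ if and only if $\pm\alpha_{ji}^*$ sends $\bar C'_j$
into $\bar C_i$. So whenever $\alpha_{ji}\ne0$, the indices $i$ and
$j$ are in the same case.

Case a) cannot occur. There, $\alpha_{ji}$ would be the only nonzero
block of $\psi\varphi^*$ in its row and in its column. Then
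$\varphi^*u=0$ would give $\alpha_{ji}u_i=0$, and hence
$\psi\varphi_i^*u_i=0$. But $\psi$ and $\varphi_i^*$ are injective
and $u_i\ne0$.

So every index is in case b), and $j_+,j_-$ are bijections. By Lemma
\ref{PURE}, we have $\psi\varphi^*=\alpha_+-\alpha_-$, where
$\alpha_\pm$ are isomorphisms of $C$ onto $C'$ sending $J_i$ to
$J'_{j_\pm(i)}$. Identify $J'$ with $J$ by $\alpha_+$. Then
$$
\psi\varphi^*=1-\sigma,
$$
where $\sigma$ is an automorphism of $C$ that fixes $u$ and preserves
no $J_i$. Compose $(X_i)$ with $U_{u^{1/2}}$ and $(Y_j)$ with
$U_{u^{-1/2}}$. The bodies do not change, and $\sigma$ is replaced by
$\tau=U_{u^{-1/2}}\,\sigma\,U_{u^{1/2}}$, which fixes $e$. By the
lemma, $\tau$ is an automorphism of $J$.

Since $\psi$ is injective, $\ker\varphi^*$ is the fixed algebra $A$
of $\tau$, and $\varphi(V)=A^\perp$. Use the coordinates
$x'=\varphi x$ and $\xi=\varphi^*\xi'$ with $x',\xi'\in A^\perp$.
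This is an equivalence, because $(x,\xi)=(x',\xi')$. The two bodies
are now given by
$$
a+x'\in C,\qquad b+(1-\tau)\xi'\in C .
$$
After translations we may assume that $a,b\in C$. Further
translations replace $a$ and $b$ by their projections onto $A$. These
are their averages over $G$, so they lie in $A\cap C$. We have
arrived at (\ref{pair}). \qed

\begin{thebibliography}{GVZ}

\bibitem[AR]{AR} J.~And\'en and J.L.~Romero,
{\it Multitaper estimation on arbitrary domains}, arXiv:1812.03225.

\bibitem[BOZ]{BOZ} D.~Bakry, S.~Orevkov and M.~Zani,
{\it Orthogonal polynomials and diffusion operators},
Ann. Fac. Sci. Toulouse Math. 30 (2021), 985--1073.

\bibitem[BD]{BD} O.~Brander and B.~DeFacio,
{\it A generalisation of Slepian's solution for the singular value
decomposition of filtered Fourier transforms},
Inverse Problems 2 (1986), L9--L14.

\bibitem[D]{D} Z.~Ditzian,
{\it Multivariate Bernstein and Markov inequalities},
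J. Approx. Theory 70 (1992), 273--283.

\bibitem[FL]{FL} E.~Faou and Y.~Le H\'enaff,
{\it A generalized spectral concentration problem and the varying
masks algorithm}, arXiv:2410.01465.

\bibitem[FK]{FK} J.~Faraut and A.~Kor\'anyi,
{\it Analysis on symmetric cones}, Oxford University Press (1994).

\bibitem[GLP]{GLP} F.A.~Gr\"unbaum, L.~Longhi and M.~Perlstadt,
{\it Differential operators commuting with finite convolution
integral operators: some non-abelian examples},
SIAM J. Appl. Math. 42 (1982), 941--955.

\bibitem[GVZ]{GVZ} F.A.~Gr\"unbaum, L.~Vinet and A.~Zhedanov,
{\it Algebraic Heun operator and band-time limiting},
Comm. Math. Phys. 364 (2018), 1041--1068.

\bibitem[GT]{GT} E.~Gutkin and S.~Tabachnikov,
{\it Billiards in Finsler and Minkowski geometries},
J. Geom. Phys. 40 (2002), 277--301.

\bibitem[KP]{KP} S.~Kwapie\'n and A.~Pe\l czy\'nski,
{\it The main triangle projection in matrix spaces and its
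applications}, Studia Math. 34 (1970), 43--68.

\bibitem[NY]{NY} M.~Noumi and Y.~Yamada,
{\it Higher order Painlev\'e equations of type $A_l^{(1)}$},
Funkcial. Ekvac. 41 (1998), 483--503.

\bibitem[R]{R} R.T.~Rockafellar,
{\it Convex analysis}, Princeton University Press (1970).

\bibitem[SW]{SW} F.J.~Simons and D.V.~Wang,
{\it Spatiospectral concentration in the Cartesian plane},
Int. J. Geomath. 2 (2011), 1--36.

\bibitem[S1]{S1} D.~Slepian,
{\it Prolate spheroidal wave functions, Fourier analysis and
uncertainty IV}, Bell System Tech. J. 43 (1964), 3009--3057.

\bibitem[S2]{S2} \bysame,
{\it Some comments on Fourier analysis, uncertainty and modeling},
SIAM Review 25 (1983), 379--393.

\bibitem[SP]{SP} D.~Slepian and H.O.~Pollak,
{\it Prolate spheroidal wave functions, Fourier analysis and
uncertainty I}, Bell System Tech. J. 40 (1961), 43--63.

\bibitem[VS]{VS} A.P.~Veselov and A.B.~Shabat,
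{\it Dressing chains and the spectral theory of the Schr\"odinger
operator}, Funct. Anal. Appl. 27 (1993), 81--96.

\end{thebibliography}
\end{document}
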